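\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dee}{{\rm d}}

\begin{document}
\title{The Fujita exponent under a dynamical boundary condition\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Fujita exponent for $\partial_tu=\Delta u+u^p$ in an unbounded domain under the dynamical boundary condition $\kappa(x)\partial_tu+\partial_\nu u=0$. If $\kappa$ and the local geometry of the domain are polynomially controlled, the exponent is the solvability threshold of a family of stationary Robin problems. In every locally Lipschitz domain we prove a blow-up criterion, covering the critical case, which involves only the growth of the total heat capacity. For cones with $\kappa\asymp(1+|x|)^\beta$ we solve the problem completely. The exponent moves continuously from the Neumann value towards the Dirichlet value as $\beta$ increases, and global-in-time positive solutions may exist at the critical exponent.
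\end{abstract}

\section{Introduction}
We study the existence and nonexistence of global-in-time positive solutions to
\begin{equation}
\tag{SH}\label{SH}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+u^p & \mbox{in}\quad\Omega\times(0,\infty),\vspace{4pt}\\
\kappa(x)\partial_tu+\partial_\nu u=0 & \mbox{on}\quad\partial\Omega\times(0,\infty),\vspace{4pt}\\
u(\cdot,0)=\phi\ge0 & \mbox{on}\quad\overline\Omega,
\end{array}
\right.
\end{equation}
where $p>1$ and $\Omega$ is an unbounded domain in ${\mathbb R}^N$, $N\ge2$, with locally Lipschitz boundary. Here $\nu$ is the outward unit normal, and $\kappa\ge0$ is a locally bounded measurable function on $\partial\Omega$. Our aim is to find the Fujita exponent
$$
p_F(\Omega,\kappa):=\inf\{p>1\,:\,\mbox{\eqref{SH} has a global-in-time positive solution for some $\phi$}\},
$$
with $\inf\emptyset=\infty$. (See Definition~\ref{D2.1} for the notion of solution.)

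The coefficient $\kappa$ is the heat capacity of the wall. Thus the total heat capacity is the measure
$$
\dee m:=\dee x+\kappa\,\dee\sigma\quad\mbox{on}\quad\overline\Omega,
$$
where $\sigma$ is the surface measure. The choice $\kappa=0$ gives the Neumann condition, and the Dirichlet condition is the formal limit $\kappa\to\infty$. For blow-up under dynamical boundary conditions, see e.g., \cite{BBR,BP}.

Fujita \cite{F} found the exponent $1+2/N$ in ${\mathbb R}^N$. The Dirichlet problem in cones was treated in \cite{BL,LM}, and the Neumann problem in exterior domains in \cite{LZ}. For dynamical boundary conditions, Rault \cite{R} studied exterior domains. Ishige, Katayama, and Kawakami \cite{IKK1} computed the fundamental solution in the half-space with $\kappa=1$, and deduced that global-in-time positive solutions exist there if and only if $p>1+2/N$. (See also \cite{IKK2}.) In these two works the exponent is that of ${\mathbb R}^N$.

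General criteria are known when the source acts through the same measure as the time derivative. Meier \cite{Me} expressed the Dirichlet exponent of any domain by the decay rate of the linear flow, and semigroup criteria on metric measure spaces are given in \cite{MP}. Gu, Hao, Huang, and Sun \cite{GHHS} proved a sharp integral volume test on graphs; see \cite{QS} for volume tests on manifolds. These results do not apply to \eqref{SH}. Heat stored in the wall does not react, so Jensen's inequality cannot be used in the usual way. Moreover, the wall and the interior may evolve on different time scales. In this paper we treat general $\Omega$ and $\kappa$ without pointwise bounds for the fundamental solution.
\medskip

Let us fix the notation. Take $x_0\in\Omega$ and a nonnegative function $\zeta\in C^\infty_c(\Omega)$ with $\int\zeta\,\dee x=1$, whose support is a closed ball with center $x_0$ and radius at most $1$. Let $d(x)$ be the distance from $x_0$ to $x\in\overline\Omega$ along paths in $\Omega$, and set
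$$
M(r):=m(\{x\in\overline\Omega\,:\,d(x)\le r\}).
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants. We shall use the following condition.
\begin{itemize}
\item[(A)] There exist $C\ge1$ and $k\ge0$ such that the following holds for every $x\in\partial\Omega$, with $L_x:=C(1+|x|)^k$. We have $\kappa(x)\le L_x$, and in the ball $B(x,1/L_x)$ the set $\Omega$ agrees, after a rotation, with the epigraph of an $L_x$-Lipschitz function.
\end{itemize}
This allows polynomially thin horns and polynomially oscillating boundaries. We call $\Omega$ uniformly Lipschitz if the condition on $\Omega$ holds with $k=0$.

Our first theorem reduces the Fujita problem to the stationary Robin problems
\begin{equation}
\tag{R$_\lambda$}\label{R}
\lambda U-\Delta U=U^p+\epsilon\lambda\zeta\quad\mbox{in}\quad\Omega,
\qquad
\partial_\nu U+\lambda\kappa U=0\quad\mbox{on}\quad\partial\Omega.
\end{equation}

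\begin{theorem}\label{T1}
Let ${\mathcal P}$ be the set of all $p>1$ for which there exists $\epsilon>0$ such that \eqref{R} has a positive solution for every $\lambda\in(0,1]$.
\begin{itemize}
\item[{\rm(1)}] If \eqref{SH} has a global-in-time positive solution, then $p\in{\mathcal P}$.
\item[{\rm(2)}] Assume {\rm(A)}. If $p\in{\mathcal P}$ and $q>p$, then \eqref{SH} with $p$ replaced by $q$ has a global-in-time positive solution.
\end{itemize}
In particular, $p_F(\Omega,\kappa)=\inf{\mathcal P}$ under condition {\rm(A)}.
\end{theorem}

Theorem~\ref{T1} does not decide the case $p=p_F$. The next theorem covers critical cases, and it needs no regularity at infinity of $\Omega$ or $\kappa$.

\begin{theorem}\label{T2}
Assume that $M(r)\le r^{\frac{2}{p-1}}\Phi(r)$ for $r\ge1$, where $\Phi$ is positive and nondecreasing, and
$$
\int_1^\infty\frac{\dee r}{r\,\Phi(r)^{p-1}}=\infty.
$$
Then \eqref{SH} has no global-in-time positive solution. In particular, this is the case if $M(r)=O(r^D)$ with $D>0$ and $p\le1+2/D$.
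\end{theorem}

The two theorems have the following consequences, which include the case $\kappa=1$ of \cite{IKK1}.

\begin{corollary}\label{C1}
\begin{itemize}
\item[{\rm(1)}] If $\kappa_1\le C\kappa_2$ and $(\Omega,\kappa_2)$ satisfies {\rm(A)}, then $p_F(\Omega,\kappa_2)\le p_F(\Omega,\kappa_1)$.
\item[{\rm(2)}] If $\Omega$ is uniformly Lipschitz and $\kappa$ is bounded, then $p_F(\Omega,\kappa)$ equals the Neumann exponent $p_F(\Omega,0)$.
\item[{\rm(3)}] Under the assumptions of {\rm(2)}, suppose that $|\Omega\cap B(0,r)|=O(r^D)$ with $D>0$, and that the Neumann heat kernel is bounded by $Ct^{-D/2}$ for $t\ge1$. Then \eqref{SH} has a global-in-time positive solution if and only if $p>1+2/D$.
\end{itemize}
\end{corollary}

Assertion (3) applies with $D=N$ to exterior Lipschitz domains and to Lipschitz epigraphs. For unbounded $\kappa$, new exponents appear. Let
\begin{equation}\label{1.1}
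\Omega=\{(x',x_N)\,:\,x_N>\Psi(x')\},
\end{equation}
where $\Psi$ is positively homogeneous of degree one and smooth outside the origin. Define $\gamma>0$ by requiring that $\gamma(\gamma+N-2)$ be the first Dirichlet eigenvalue of $\Sigma:=\Omega\cap{\mathbb S}^{N-1}$.

\begin{theorem}\label{T3}
Let $\Omega$ be the cone \eqref{1.1}.
\begin{itemize}
\item[{\rm(1)}] If $\kappa\le C(1+|x|)$, then \eqref{SH} has a global-in-time positive solution if and only if $p>1+2/N$.
\item[{\rm(2)}] Let $\kappa\asymp(1+|x|)^\beta$ with $\beta>1$, and set
$$
D:=N+(\beta-1)\min\left\{1,\frac{\gamma}{\beta+1}\right\}.
$$
Then \eqref{SH} has a global-in-time positive solution if and only if
$$
p>1+\frac2D\quad\mbox{in the case}\quad\gamma\ge\beta+1,
\qquad
p\ge1+\frac2D\quad\mbox{in the case}\quad\gamma<\beta+1.
$$
\end{itemize}
\end{theorem}

In the half-space we have $\gamma=1$. Hence, for $\beta>1$,
$$
p_F=1+\frac{2(\beta+1)}{N(\beta+1)+\beta-1},
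$$
and global-in-time positive solutions exist at $p=p_F$. This contrasts with the Neumann problem, the Dirichlet problem, and the case $\kappa=1$. As $\beta\to\infty$, the exponent in Theorem~\ref{T3} tends to the Dirichlet exponent $1+2/(N+\gamma)$ of \cite{LM}. If $\gamma\ge\beta+1$, then $M(r)\asymp r^D$ for large $r$. Narrow cones therefore show that the bound $1+2/D$ in Theorem~\ref{T2} is optimal for every $D\ge N$.

Some of our tools come from earlier work. Lemma~\ref{L2.2} is a semigroup version of an inequality of Brezis and Cabr\'e \cite{BC}. A link between global existence and stationary solvability in bounded domains was established in \cite{BCMR}. We also use the exponential weights of Agmon and Davies (see \cite{D}) and Moser's iteration \cite{Mo}. The main new steps are the construction of a parabolic supersolution from the family \eqref{R}, estimate \eqref{3.7}, which converts interior reaction into a bound with respect to $m$, and the two-scale barrier of Section~4.2.

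Section~2 contains the definition of solutions and two lemmas. Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1} are proved in Section~3. Section~4 is devoted to cones.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change from line to line. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(m)$, $\|\cdot\|_q$ for the norm of $L^q(m)$, and $\chi$ for the indicator function of $\Omega$. Set $p':=p/(p-1)$. Inequalities between functions are understood almost everywhere. Let
$$
\E(f,g):=\int_\Omega\nabla f\cdot\nabla g\,\dee x,
\qquad
\V:=\left\{f\in H^1(\Omega)\,:\,\int_{\partial\Omega}\kappa f^2\,\dee\sigma<\infty\right\}.
$$
Through the trace, $(\E,\V)$ is an irreducible Dirichlet form on $L^2(m)$. Let $L$ be the associated nonnegative self-adjoint operator, and set
$$
\G(t):=e^{-tL},\qquad\Rs_\lambda:=(\lambda+L)^{-1}.
$$
The operators $\G(t)$ improve positivity and are contractions on every $L^q(m)$. We extend $\G(t)$ and $\Rs_\lambda$ to nonnegative measurable functions by monotone convergence. For $f\in L^2(\Omega)$, the function $U=\Rs_\lambda(\chi f)$ is the weak solution to $\lambda U-\Delta U=f$ with $\partial_\nu U+\lambda\kappa U=0$.

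\begin{definition}\label{D2.1}
A positive function $u\in L^\infty_{\rm loc}((0,\infty):L^\infty(m))$ is a global-in-time positive solution to \eqref{SH} if
$$
u(t)=\G(t)\phi+\int_0^t\G(t-s)(\chi u(s)^p)\,\dee s,\quad t>0.
$$
A positive, almost everywhere finite function $U$ is a solution to \eqref{R} if $U=\Rs_\lambda(\chi U^p+\epsilon\lambda\zeta)$ in $\Omega$. Supersolutions are defined by replacing $=$ with $\ge$.
\end{definition}

The first equation is the one used in \cite{IKK1}. By monotone iteration, a positive supersolution with $\phi\not\equiv0$, or with $\epsilon>0$, yields a positive solution below it.

We shall use the following comparison principle. Let $f\ge0$, and let $V\ge0$ belong to $H^1_{\rm loc}(\overline\Omega)$. Then
\begin{equation}\label{2.1}
\E(V,\psi)+\lambda\langle V,\psi\rangle\ge\int_\Omega f\psi\,\dee x
\quad\Longrightarrow\quad V\ge\Rs_\lambda(\chi f),
\end{equation}
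where the hypothesis is required for all nonnegative $\psi\in\V$ with bounded support. Indeed, we may assume that $f\in L^2$. Set $y:=(\Rs_\lambda(\chi f)-V)_+\in L^2(m)$ and test with $\eta^2y$, where $\eta$ is a cut-off function. This gives $\lambda\|\eta y\|_2^2\le\int_\Omega y^2|\nabla\eta|^2\,\dee x$, and hence $y=0$.

Set
$$
h(t):=\G(t)\zeta,\qquad w_\lambda:=\lambda\Rs_\lambda\zeta=\int_0^\infty\lambda e^{-\lambda t}h(t)\,\dee t.
$$
Then $0<w_\lambda\le\|\zeta\|_\infty$.

\begin{lemma}\label{L2.1}
For $0<\lambda\le2$, $\mu\ge2\lambda$, and $t>0$,
\begin{gather}
\int_\Omega e^{\sqrt\lambda d}|\nabla w_\lambda|^2\,\dee x+\lambda\int e^{\sqrt\lambda d}w_\lambda^2\,\dee m\le C\lambda,\label{2.2}\\
\G(t)w_\lambda\le e^{\lambda t}w_\lambda,\qquad w_\mu\le\frac\mu\lambda w_\lambda,\qquad\lambda\Rs_\lambda w_\mu\le2w_\lambda.\label{2.3}
\end{gather}
\end{lemma}
{\bf Proof.}
Test the equation for $w=w_\lambda$ with $e^{\sqrt\lambda\min\{d,n\}}w$. Using $|\nabla d|\le1$ and $2\sqrt\lambda\,w|\nabla w|\le|\nabla w|^2+\lambda w^2$, and letting $n\to\infty$, we obtain \eqref{2.2}. The first two inequalities in \eqref{2.3} follow from the integral formula for $w_\lambda$. The third follows from the resolvent identity $\lambda\Rs_\lambda w_\mu=(\mu w_\lambda-\lambda w_\mu)/(\mu-\lambda)$. $\Box$
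\medskip

Consider the following property: there exists $A>0$ such that
\begin{equation}
\tag{E$_p$}\label{E}
\Rs_\lambda(\chi w_\lambda^p)\le Aw_\lambda\quad\mbox{for all}\quad\lambda\in(0,1].
\end{equation}

\begin{lemma}\label{L2.2}
\begin{itemize}
\item[{\rm(1)}] If \eqref{SH} has a global-in-time positive solution, then \eqref{E} holds and
\begin{equation}\label{2.4}
\int_0^\infty\!\!\int_\Omega h^p\,\dee x\,\dee t<\infty.
\end{equation}
\item[{\rm(2)}] If, for some $\epsilon>0$, problem \eqref{R} has a positive supersolution for every $\lambda\in(0,1]$, then \eqref{E} holds.
\item[{\rm(3)}] If \eqref{E} holds and $\epsilon$ is small, then, for every $\lambda\in(0,1]$, problem \eqref{R} has a solution $U\in\V$ with $0<U\le1$.
\end{itemize}
\end{lemma}
{\bf Proof.}
\underline{Step 1.} Let $f,g\in D(L)$ with $0<f\le g$. Set $\theta:=f/g$ and $F:=f^pg^{1-p}$. Young's inequality gives $F\ge pa^{p-1}f-(p-1)a^pg$ for every constant $a\in[0,1]$, with equality at $x$ when $a=\theta(x)$. Apply $\G(\delta)$, and then take $a=\theta(x)$. We find
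$$
F-\G(\delta)F\le p\theta^{p-1}(f-\G(\delta)f)-(p-1)\theta^p(g-\G(\delta)g).
$$
Dividing by $\delta$ and letting $\delta\to0$, we obtain
\begin{equation}\label{2.5}
\langle F,L\psi\rangle\le\langle p\theta^{p-1}Lf-(p-1)\theta^pLg,\psi\rangle,\qquad0\le\psi\in D(L).
\end{equation}
Below, $\chi_n$ is the indicator function of $\Omega\cap B(0,n)$.
\smallskip

\noindent\underline{Step 2.} We prove (1). For nonzero $f\ge0$ in $L^2(m)$, the function $\G(t)f$ is a positive classical solution to the heat equation in $\Omega$. After a shift in time we may therefore assume that $\phi\ge\epsilon\zeta$. Set
$$
f(t):=\epsilon h(t),\qquad g(t):=\epsilon h(t)+\int_0^t\G(t-s)(\chi_n\min\{u(s),n\}^p)\,\dee s\le u(t).
$$
By maximal $L^2$-regularity, both functions belong to $H^1(0,T:L^2(m))\cap L^2(0,T:D(L))$ for all $T$. Since $\partial_tF=p\theta^{p-1}\partial_tf-(p-1)\theta^p\partial_tg$ and $\theta\ge\epsilon h/u$, inequality \eqref{2.5} gives
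$$
\langle\partial_tF,\psi\rangle+\langle F,L\psi\rangle\le-(p-1)\langle H_n,\psi\rangle,
\qquad H_n:=\chi_n(\epsilon h)^p\min\{1,n/u\}^p.
$$
Take $\psi=\G(t-s)\psi_0$ at time $s$, with $\psi_0\ge0$. Then
\begin{equation}\label{2.6}
F(t)+(p-1)\int_{t_0}^t\G(t-s)H_n(s)\,\dee s\le\G(t-t_0)F(t_0),\qquad0\le t_0<t,
\end{equation}
and $F(0)=\epsilon\zeta$. Taking $t_0=0$ and letting $n\to\infty$, we get
$$
\int_0^t\G(t-s)(\chi h(s)^p)\,\dee s\le\frac{\epsilon^{1-p}}{p-1}\,h(t).
$$
Multiply by $\lambda e^{-\lambda t}$ and integrate in $t$. Jensen's inequality yields \eqref{E}.

Next, integrate \eqref{2.6} with respect to $m$ and sum over a partition $\{t_i\}$ of $[0,T]$. This gives
$$
(p-1)\sum_i\int_{t_i}^{t_{i+1}}\|\G(t_{i+1}-s)H_n(s)\|_1\,\dee s\le\epsilon.
$$
Let the mesh tend to zero, and then let $n,T\to\infty$. Fatou's lemma yields \eqref{2.4}.
\smallskip

\noindent\underline{Step 3.} Let $U$ be a supersolution to \eqref{R}. Apply \eqref{2.5} to $f:=\epsilon w_\lambda$ and $g:=\Rs_\lambda(\chi_n\min\{U,n\}^p+\epsilon\lambda\zeta)$. Since $g\le U$ in $\Omega$ and $p\theta^{p-1}-(p-1)\theta^p\le1$, we have
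$$
\langle F,(\lambda+L)\psi\rangle\le\big\langle\epsilon\lambda\zeta-(p-1)\chi_n(\epsilon w_\lambda)^p\min\{1,n/U\}^p,\psi\big\rangle.
$$
Taking $\psi=\Rs_\lambda\psi_0$ and letting $n\to\infty$, we obtain (2). Conversely, under \eqref{E}, the function $2\epsilon w_\lambda\in L^2\cap L^\infty$ is a supersolution as soon as $(2\epsilon)^pA\le\epsilon$. This proves (3). $\Box$

\section{Proof of Theorems~\ref{T1} and \ref{T2}}
In this section we write $\lambda_k:=2^{-k}$ and $w_k:=w_{\lambda_k}$ for integers $k\ge-1$. The following lemma bounds the semigroup pointwise by the resolvent. It is the only place where condition (A) enters the proof of Theorem~\ref{T1}.

\begin{lemma}\label{L3.1}
Assume {\rm(A)}. There exist $\ell>0$ and constants $C_1,C_2,\dots$ with the following property. If $T\ge4$, $f\ge0$, and $\|e^{d/(2\sqrt T)}f\|_2\le1$, then
$$
\G(t)f\le C_jT^{\frac{\ell}{j+1}}\left(T^{-1}\Rs_{1/T}f\right)^{\frac{j}{j+1}},\qquad\frac T2\le t\le2T,\quad j=1,2,\dots.
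$$
\end{lemma}
{\bf Proof.}
\underline{Step 1.} Let $\theta:=1/(2\sqrt T)$. For $|\omega|\le\pi/6$, set $v(r):=\G(re^{i\omega})g$ and $\psi:=\theta\min\{d,n\}$. Then
$$
\frac{\dee}{\dee r}\|e^\psi v\|_2^2\le\int_\Omega e^{2\psi}\left(-2\cos\omega\,|\nabla v|^2+4\theta|v||\nabla v|\right)\dee x\le4\theta^2\|e^\psi v\|_2^2.
$$
Hence
\begin{equation}\label{3.1}
\|e^{\theta d}\G(z)g\|_2\le e^{2\theta^2|z|}\|e^{\theta d}g\|_2,\qquad|\arg z|\le\pi/6.
\end{equation}
By Cauchy's formula, $\|e^{\theta d}\partial_t^j\G(t)f\|_2\le C_jT^{-j}$ for $T/4\le t\le3T$ and $j\ge0$.
\smallskip

\noindent\underline{Step 2.} By (A), we can cover $\overline\Omega\cap B(0,R)$ with polynomially many interior balls and boundary charts, whose radii and Lipschitz constants are polynomially controlled. The Sobolev and trace inequalities then give $\ell_0$ such that
\begin{equation}\label{3.2}
\|g\|_{2N/(N-1)}^2\le CR^{\ell_0}\left(\E(g,g)+\|g\|_2^2\right)
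\end{equation}
for $R\ge1$ and all $g\in\V$ supported in $\overline{B(0,R)}$.

Let $v(t)=\G(t)g$ with $g\in L^2\cap L^\infty$. Let $\eta(x,t)$ be a cut-off function vanishing at $t=0$, and let $s\ge2$. Test the equation with $\eta^2|v|^{s-2}v$. Since $\dee x\le\dee m$, we obtain
$$
\sup_{0<t<1}\int\eta^2|v|^s\,\dee m+\int_0^1\!\!\int_\Omega|\nabla(\eta|v|^{s/2})|^2\,\dee x\,\dee t
\le Cs^2\int_0^1\!\!\int(|\nabla\eta|^2+|\eta\partial_t\eta|)|v|^s\,\dee m\,\dee t.
$$
Together with \eqref{3.2}, this raises the exponent $s$ by the factor $1+1/N$. Moser's iteration, with cut-off functions depending on $|x|$ and $t$, gives $\ell>0$ such that
$$
\|v(1)\|_{L^\infty(R\le|x|\le R+1)}\le C(R+1)^\ell\sup_{0<t<1}\|v(t)\|_{L^2(|x|\ge R-1)},\qquad R\ge0.
$$
Here the norms are taken with respect to $m$. By density this holds for all $g\in L^2(m)$. Since $d\ge|x|-|x_0|$, we deduce from \eqref{3.1} that $\|\G(1)g\|_\infty\le C\theta^{-\ell}\|e^{\theta d}g\|_2$. Taking $g=\partial_t^j\G(t-1)f$, we obtain
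\begin{equation}\label{3.3}
\|\partial_t^j\G(t)f\|_\infty\le C_jT^{\ell-j},\qquad T/2\le t\le3T,\quad j\ge0.
\end{equation}

\noindent\underline{Step 3.} Choose a polynomial $P$ such that $\int_0^1P\,\dee s=1$ and $\int_0^1P(s)s^i\,\dee s=0$ for $1\le i<j$. Let $\delta\in(0,1]$ and $Q:=T^{-1}\Rs_{1/T}f$. By Taylor's formula, \eqref{3.3}, and the positivity of $\G(\cdot)f$,
$$
\G(t)f\le\int_0^1P(s)\G(t+\delta Ts)f\,\dee s+C_j\delta^jT^\ell\le C_j\left(\delta^{-1}Q+\delta^jT^\ell\right).
$$
Outside a null set, the outer inequality holds for all $\delta$ simultaneously. Where $Q\le T^\ell$, take $\delta=(Q/T^\ell)^{1/(j+1)}$. Where $Q>T^\ell$, use \eqref{3.3} with $j=0$. The lemma follows. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
Assertion (1) follows from Lemma~\ref{L2.2}. To prove (2), let $p\in{\mathcal P}$ and $q>p$. Then \eqref{E} holds.
\smallskip

\noindent\underline{Step 1.} We claim that
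\begin{equation}\label{3.4}
\|w_\lambda\|_\infty\le C\lambda^{1/p},\qquad0<\lambda\le1.
\end{equation}
Let $K:=\mbox{supp}\,\zeta$. Since $\chi w_\lambda^p\ge c(\inf_Kw_\lambda)^p\zeta$ and $\Rs_\lambda\zeta=w_\lambda/\lambda$, property \eqref{E} implies $(\inf_Kw_\lambda)^p\le C\lambda$. The interior Harnack inequality for $\lambda w_\lambda-\Delta w_\lambda=\lambda\zeta$ (see \cite[Theorems~8.17 and 8.18]{GT}) gives
$$
\sup_Kw_\lambda\le C\Big(\inf_Kw_\lambda+\lambda\Big)\le C\lambda^{1/p}.
$$
Testing the equation with $(w_\lambda-\sup_Kw_\lambda)_+$ shows that $w_\lambda\le\sup_Kw_\lambda$. This proves \eqref{3.4}.
\smallskip

\noindent\underline{Step 2.} Set $\delta:=(q-p)/(2p)$, $T_k:=2^k-1$, and $I_k:=[T_k,T_{k+1})$. Define
$$
v(t):=\G(t)w_{-1}+\sum_{k\ge0}\lambda_k^\delta z_k(t),
\qquad
z_k(t):=\int_{I_k\cap(0,t)}\G(t-s)(\chi w_k^p)\,\dee s.
$$
Since $|I_k|=1/\lambda_k$, we have $z_k(t)\le e\Rs_{\lambda_k}(\chi w_k^p)\le eAw_k$ for $t\le T_{k+1}$. Consequently $z_k(t)\le eA\G(t-T_{k+1})w_k$ for $t\ge T_{k+1}$. Thus
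\begin{equation}\label{3.5}
v(t)\le Cw_n+C\sum_{k=-1}^{n-1}\lambda_k^\delta\,\G(t-T_{k+1})w_k,\qquad t\in I_n.
\end{equation}
If $k=n-1$ or $n\le1$, then $\G(t-T_{k+1})w_k\le Cw_n$ by \eqref{2.3}. Otherwise $T:=2^n\ge4$ and $t-T_{k+1}\in[T/2,2T]$. Moreover, Lemma~\ref{L2.1} gives
$$
\|e^{d/(2\sqrt T)}w_k\|_2\le C,\qquad T^{-1}\Rs_{1/T}w_k\le2w_n.
$$
Hence Lemma~\ref{L3.1} applies to a fixed multiple of $w_k$. Since $\sum_k\lambda_k^\delta<\infty$ and $w_n\le\|\zeta\|_\infty$, we conclude from \eqref{3.5} that
$$
v(t)\le C_j\lambda_n^{-\frac{\ell}{j+1}}w_n^{\frac{j}{j+1}},\qquad t\in I_n.
$$
Let $j$ be so large that $qj/(j+1)>p$. By \eqref{3.4},
$$
v(t)^q\le C_j\lambda_n^{e_j}w_n^p,\qquad e_j:=\frac1p\left(\frac{qj}{j+1}-p\right)-\frac{q\ell}{j+1}.
$$
Since $e_j\to2\delta$, we can fix $j$ such that $e_j\ge\delta$. For small $\epsilon>0$ we then have $(\epsilon v(t))^q\le\epsilon\lambda_n^\delta w_n^p$ for $t\in I_n$ and all $n\ge0$. By the definition of $v$, this shows that $\epsilon v$ is a bounded supersolution for the exponent $q$ with $\phi=\epsilon w_{-1}$. Assertion (2) follows. $\Box$
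\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
Suppose that a global-in-time positive solution exists. Then \eqref{2.4} holds.
\smallskip

\noindent\underline{Step 1.} Fix $n$, and set $W_k:=\sum_{j=k}^nw_j$ for $0\le k\le n$ and $W_{n+1}:=0$. We have
$$
W_k\le C\int_0^\infty\min\{\lambda_k,t^{-1}\}h(t)\,\dee t.
$$
Let $\omega(s):=\min\{s,s^{-1}\}^a$ with $0<a<\min\{1,p-1\}$. Then $\min\{1,s^{-1}\}^{p'}\omega(s)^{-1/(p-1)}$ is integrable on $(0,\infty)$, and H\"older's inequality gives
$$
\lambda_k^{-1}W_k^p\le C\int_0^\infty\omega(\lambda_kt)h(t)^p\,\dee t.
$$
Since $\sum_k\omega(\lambda_kt)\le C$, it follows from \eqref{2.4} that
\begin{equation}\label{3.6}
\sum_{k=0}^n\lambda_k^{-1}\int_\Omega W_k^p\,\dee x\le C,
\end{equation}
with $C$ independent of $n$.
\smallskip

\noindent\underline{Step 2.} We claim that $W:=\sum_{k\ge0}w_k$ satisfies
\begin{equation}\label{3.7}
\int(1+d)^2W^p\,\dee m<\infty.
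\end{equation}
Let $\eta:=\min\{1+d,(R-|x|)_+\}$ and $Z:=W_k+\delta$ with $\delta>0$. Test the equation $LW_k=\sum_{j=k}^n\lambda_j(\zeta-w_j)$ with $\eta^2Z^{p-1}$. We have $|\nabla\eta|\le1$ and
$$
-\nabla Z\cdot\nabla(\eta^2Z^{p-1})\le\frac1{p-1}Z^p|\nabla\eta|^2.
$$
Dropping the terms $w_j$ with $j>k$, and letting first $\delta\to0$ and then $R\to\infty$, we obtain
$$
\int(1+d)^2w_kW_k^{p-1}\,\dee m\le\frac{\lambda_k^{-1}}{p-1}\int_\Omega W_k^p\,\dee x+C\int_\Omega\zeta W_k^{p-1}\,\dee x.
$$
By \eqref{3.6} and H\"older's inequality, the last term is at most $C\lambda_k^{1/p'}$. Furthermore,
$$
W_0^p=\sum_{k=0}^n(W_k^p-W_{k+1}^p)\le p\sum_{k=0}^nw_kW_k^{p-1}.
$$
Summing over $k$, using \eqref{3.6}, and letting $n\to\infty$, we obtain \eqref{3.7}.
\smallskip

\noindent\underline{Step 3.} Let $a_0$ be the integral of $W$ with respect to $m$ over $\{d\le1\}$. For $j\ge1$, let $a_j$ be its integral over $\{2^{j-1}<d\le2^j\}$. The sequence $\psi_j:=\Phi(2^j)^{1-p}$ is nonincreasing, and $\sum_j\psi_j=\infty$. Since $M(2^j)^{p-1}\le4^j/\psi_j$, H\"older's inequality and \eqref{3.7} give
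\begin{equation}\label{3.8}
\sum_j\psi_ja_j^p<\infty.
\end{equation}

Let $R=2^j\ge2$ and $0\le k\le j$. Test the equation for $w_k$ with $\eta:=\min\{1,(2-2d/R)_+\}$. By \eqref{2.2} and $\lambda_k\ge1/R$,
$$
|1-\langle w_k,\eta\rangle|=\lambda_k^{-1}|\E(w_k,\eta)|\le CM(R)^{1/2}e^{-\sqrt R/4}.
$$
If $\psi_j\ge2^{-j}$, then $M(R)\le R^{3/(p-1)}$. The right-hand side is then at most $1/2$, provided that $j\ge j_0$ for some fixed $j_0$. Set $J:=\{j\ge j_0\,:\,\psi_j\ge2^{-j}\}$. Summing over $k\le j$, we see that $a_0+\dots+a_j\ge(j+1)/2$ for $j\in J$. Therefore
$$
a_0+\dots+a_j\ge\frac12\,\#(J\cap[0,j])\quad\mbox{for all}\quad j\ge0.
$$
Let $S_n:=\sum_{j\le n}\psi_j$, and note that $\sum_{j\notin J}\psi_j<\infty$. Summation by parts, H\"older's inequality, and \eqref{3.8} yield
$$
\frac12S_n-C\le\frac12\sum_{j\le n,\,j\in J}\psi_j\le\sum_{j\le n}\psi_ja_j\le CS_n^{1/p'}.
$$
This contradicts $S_n\to\infty$, and the theorem is proved. $\Box$
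\medskip

\noindent{\bf Proof of Corollary~\ref{C1}.}
We prove (1), assuming as we may that $C\ge1$. Suppose that \eqref{SH} with $\kappa_1$ has a global-in-time positive solution, and let $U$ be given by Lemma~\ref{L2.2}-(3). By \eqref{2.1}, $U$ is a supersolution to \eqref{R} with $(\kappa_1,\lambda,\epsilon)$ replaced by $(\kappa_2,C\lambda,\epsilon/C)$. Lemma~\ref{L2.2} and Theorem~\ref{T1} now give (1).

For (2), it remains to show that $p_F(\Omega,0)\le p_F(\Omega,\kappa)$. There is a bounded weak solution $\xi\ge0$ to
$$
\xi-\Delta\xi=0\quad\mbox{in}\quad\Omega,\qquad\partial_\nu\xi=1\quad\mbox{on}\quad\partial\Omega.
$$
Indeed, split the boundary datum into pieces supported in unit cubes. The solution for each piece decays exponentially away from its cube, uniformly in the cube, by the weighted energy estimate and Moser's local estimate. These solutions can therefore be summed.

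Let $p>p_F(\Omega,\kappa)$, and let $U\le1$ be given by Lemma~\ref{L2.2}-(3). Fix $\eta\in(0,1)$, and set $Z:=1+2\eta^{-1}\lambda(\sup\kappa)\xi$. Then $1\le Z\le2$ for small $\lambda$. Let $V_\delta:=(U+\delta)^{1-\eta}Z^\eta$ with $\delta>0$, and let $\psi\ge0$ be a bounded test function with bounded support. By the concavity of $(a,b)\mapsto a^{1-\eta}b^\eta$,
$$
\E(V_\delta,\psi)\ge(1-\eta)\,\E\Big(U,\frac{V_\delta\psi}{U+\delta}\Big)+\eta\,\E\Big(Z,\frac{V_\delta\psi}{Z}\Big).
$$
Insert the equations for $U$ and $\xi$. The sum of the boundary terms is nonnegative by the choice of $Z$. With $\mu:=\lambda(1+2\sup\kappa\,\sup\xi)$, we obtain
$$
\E(V_\delta,\psi)+\mu\int_\Omega V_\delta\psi\,\dee x\ge(1-\eta)\int_\Omega\frac{U^p+\epsilon\lambda\zeta}{(U+\delta)^\eta}\,\psi\,\dee x.
$$
Apply \eqref{2.1} with $\kappa=0$ and let $\delta\to0$. It follows that a small multiple of $U^{1-\eta}$ is a supersolution to the Neumann problem $({\rm R}_\mu)$ with exponent $q:=(p-\eta)/(1-\eta)$. This holds for all small $\mu$, with a common value of $\epsilon$. For the remaining $\mu\le1$, a small constant is a supersolution. Thus $p_F(\Omega,0)\le q$ by Lemma~\ref{L2.2} and Theorem~\ref{T1}. Letting $\eta\to0$, we obtain (2).

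In (3) we have $\sigma(\partial\Omega\cap B(0,r))\le C|\Omega\cap B(0,r+1)|$. Hence $M(r)=O(r^D)$, and Theorem~\ref{T2} applies for $p\le1+2/D$. If $p>1+2/D$ and $\kappa=0$, then $\int_0^\infty\|h(t)\|_\infty^{p-1}\,\dee t<\infty$. Then $2\epsilon h$ is a supersolution with $\phi=\epsilon\zeta$ for small $\epsilon$, as in \cite{W}. Thus $p_F(\Omega,0)\le1+2/D$, and (3) follows from (1) and Theorem~\ref{T1}. $\Box$

\section{Global-in-time positive solutions in cones}
In this section we prove Theorem~\ref{T3}. Under the assumption of (1) we have $M(r)=O(r^N)$. By Nash's inequality, the Neumann heat kernel of $\Omega$ is bounded by $Ct^{-N/2}$. Hence (1) follows from Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1}.

From now on, let $\kappa\asymp(1+|x|)^\beta$ and $b:=\beta+1>2$. We write $x=r\omega$ with $\omega\in\overline\Sigma$, and set
$$
\mu(\alpha):=\alpha(\alpha+N-2),\qquad D_\alpha:=N+\alpha-\frac{2\alpha}{b}.
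$$
Then $D=\min\{D_\gamma,D_b\}$ and $D_b=N-1+\beta$. Let $Y>0$ be the first Dirichlet eigenfunction of $\Sigma$, so that $-\Delta_\Sigma Y=\mu(\gamma)Y$. By Hopf's lemma, $Y\asymp\mbox{dist}(\cdot,\partial\Sigma)$.

Since $M(r)=O(r^{D_b})$, Theorem~\ref{T2} excludes global-in-time positive solutions for $p\le1+2/D_b$. Theorem~\ref{T3}-(2) therefore follows from the next two lemmas. In Lemma~\ref{L4.2}, take $\alpha=\gamma$ if $\gamma<b$, and let $\alpha\uparrow b$ if $\gamma\ge b$.

\begin{lemma}\label{L4.1}
If \eqref{SH} has a global-in-time positive solution, then $p\ge1+2/D_\gamma$.
\end{lemma}

\begin{lemma}\label{L4.2}
Let $0<\alpha\le\gamma$ and $\alpha<b$. If $p\ge1+2/D_\alpha$, then \eqref{SH} has a global-in-time positive solution.
\end{lemma}

\subsection{Proof of Lemma~\ref{L4.1}}
Let $\lambda$ be small, $w:=w_\lambda$, and $\vartheta:=\log(1/\lambda)$. Radial functions satisfy $\partial_\nu=0$. We can therefore use \eqref{2.1} to compare $w$ with the resolvent in ${\mathbb R}^N$ of a radial majorant of $\lambda\zeta$. This gives
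\begin{equation}\label{4.1}
w\le C\lambda\vartheta(1+r)^{2-N}.
\end{equation}
Hence $\int_{|x|\le2\rho}w\,\dee m\le C\lambda\vartheta\rho^b\le1/2$ for $\rho:=c(\lambda\vartheta)^{-1/b}$ with small $c$. Set
$$
z(r):=\int_\Sigma w(r\omega)\,\dee\omega,\qquad y(r):=\int_\Sigma w(r\omega)Y(\omega)\,\dee\omega.
$$
Test the equation for $w$ with the continuous radial function which equals $1$ for $r\le\rho$, vanishes for $r\ge2\rho$, and is harmonic in between. We get
$$
z(\rho)\ge z(\rho)-z(2\rho)\ge c\lambda\rho^{2-N}.
$$
The set $\{Y\le c'/\vartheta\}$ has measure at most $Cc'/\vartheta$. By \eqref{4.1}, it contributes at most half of $z(\rho)$ if $c'$ is small. Therefore $y(\rho)\ge c\lambda\vartheta^{-1}\rho^{2-N}$.

Let ${\mathcal L}:=-\partial_r^2-(N-1)r^{-1}\partial_r+\mu(\gamma)r^{-2}+\lambda$. Test the equation with $\psi(r)Y(\omega)$, where $\psi\ge0$. Since $w\ge0$ and $\partial_\nu Y\le0$ on $\partial\Sigma$, we find that ${\mathcal L}y\ge0$ weakly for $r>\rho$. On the other hand, $f(r):=r^{2-N-\gamma}e^{-\sqrt\lambda r}$ satisfies
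$$
{\mathcal L}f=-(N+2\gamma-3)\sqrt\lambda\,r^{-1}f\le0,
$$
because $\gamma>1/2$ when $N=2$. Thus $y\ge y(\rho)f/f(\rho)$ for $r\ge\rho$. With $R:=\lambda^{-1/2}\ge\rho$, this gives
\begin{equation}\label{4.2}
y(r)\ge c\lambda\vartheta^{-1}\rho^\gamma R^{2-N-\gamma}\ge c\,\vartheta^{-1-\gamma/b}\lambda^{D_\gamma/2},\qquad R\le r\le2R.
\end{equation}

Now let $v:=\Rs_\lambda(\chi w^p)$ and $\tilde y(r):=\int_\Sigma v(r\omega)Y\,\dee\omega$. The same test functions and Jensen's inequality give ${\mathcal L}\tilde y\ge cy^p$. By Lemma~\ref{L2.2}-(1), we have $\tilde y\le Ay$. Take $\psi:=\eta(r/R)^{2p'}$ with a fixed nonzero $\eta\in C_c^\infty((1,2))$, $0\le\eta\le1$. Then $|{\mathcal L}\psi|\le C\lambda\psi^{1/p}$, and hence
$$
\int y^p\psi\,r^{N-1}\,\dee r\le C\lambda\int y\,\psi^{1/p}r^{N-1}\,\dee r.
$$
By H\"older's inequality, $\inf_{[R,2R]}y\le C\lambda^{1/(p-1)}$. Comparing this with \eqref{4.2} as $\lambda\to0$, we obtain $D_\gamma/2\ge1/(p-1)$. $\Box$

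\subsection{Proof of Lemma~\ref{L4.2}}
We construct a supersolution which is bounded by $1$, so it suffices to treat $p=1+2/D_\alpha$. For $t\ge1$, set
$$
\delta:=\frac\alpha b\in(0,1),\qquad a:=\frac{D_b}{b},\qquad\rho(t):=t^{1/b},\qquad s:=\frac{r^2}{t},\qquad\tau:=\frac{t}{r^b}.
$$
The two relevant lengths are $\rho(t)$, for the wall, and $\sqrt t$, for the interior. Since $N<D_\alpha<D_b$, we have
\begin{equation}\label{4.3}
a(p-1)>\frac2b,\qquad N-D_\alpha p<-2.
\end{equation}

\noindent\underline{Step 1.} We construct the interior part of a barrier. Let $n:=N+2\alpha$. Fix $k\ge N+b$ and
$$
0<\varepsilon<\min\{1,\,(n-2)/2,\,(1-\delta)(p-1)\}.
$$
For $B_1:=t^{\delta-1}r^{2-N-\alpha}g(s)$ with $g>0$, a direct computation gives
$$
(\partial_t-\Delta)(B_1Y)=\left(\frac{{\mathcal A}g}{tg}+\frac{\mu(\gamma)-\mu(\alpha)}{r^2}\right)B_1Y,
$$
where ${\mathcal A}g:=-4sg''+(2n-8-s)g'-(1-\delta)g$. Let $g_0$ be smooth and positive on $(0,\infty)$, with $g_0=1+s^\varepsilon$ for $s\le1$ and $g_0=s^{-k}$ for $s\ge2$. Then
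$$
{\mathcal A}g_0\sim\varepsilon(2n-4-4\varepsilon)s^{\varepsilon-1}\quad(s\to0),
\qquad
{\mathcal A}g_0\sim(k-1+\delta)s^{-k}\quad(s\to\infty).
$$
The function $g_1:=s^{n/2-1}e^{-s/4}$ satisfies ${\mathcal A}g_1=\delta g_1$. Hence, for large $\Lambda_0$, the function $g:=g_0+\Lambda_0g_1$ satisfies $g\asymp(1+s)^{-k}$ and ${\mathcal A}g\ge c(1+s^{\varepsilon-1})g$. With this choice,
\begin{equation}\label{4.4}
(\partial_t-\Delta)(B_1Y)\ge cr^{-2}(s+s^\varepsilon+\gamma-\alpha)B_1Y.
\end{equation}
Since $B_1=r^{-D_\alpha}s^{1-\delta}g(s)$, we also have
\begin{equation}\label{4.5}
B_1^{p-1}\le Cr^{-2}\min\{1,s^\varepsilon\}.
\end{equation}

\noindent\underline{Step 2.} We add a term which absorbs the outflow of $B_1Y$ through the wall. Set
$$
B_2:=t^\delta r^{2-N-\alpha-b}(1+s)^{-k}\asymp\tau B_1.
$$
Then $\partial_tB_2\ge\delta B_2/t$. For smooth $Z=Z(\omega)$,
$$
(\partial_t-\Delta)(B_2Z)=r^{-2}B_2J,\qquad J:=-\Delta_\Sigma Z-Q(s)Z.
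$$
Here $Q$ is continuous on $[0,\infty)$ and satisfies
$$
Q_*:=\sup Q<\infty,\qquad|Q(s)|\le C(1+s),\qquad Q(0)=\mu(\alpha+b).
$$

Take $Z:=1-\Lambda_1Y^2-\Lambda_2Y$. On $\partial\Sigma$ we have $Z=1$ and $-\Delta_\Sigma Z=2\Lambda_1|\nabla Y|^2$. Fix $\Lambda_1$ so that the latter is at least $Q_*+2$. If $\alpha<\gamma$, put $\Lambda_2:=0$. If $\alpha=\gamma$, note that
$$
(-\Delta_\Sigma-Q(0))Z=(-\Delta_\Sigma-Q(0))(1-\Lambda_1Y^2)+\Lambda_2(\mu(\gamma+b)-\mu(\gamma))Y.
$$
The first term is at least $2$ on $\partial\Sigma$. So we can fix $\Lambda_2$ such that the sum is at least $3/2$ on $\overline\Sigma$.

By continuity, there exist $y_0,s_0>0$ such that $J\ge1$ where $Y\le y_0$. In the case $\alpha=\gamma$, we also have $J\ge1$ where $s\le s_0$. At all other points,
$$
(s+s^\varepsilon+\gamma-\alpha)Y\ge c(1+s)\quad\mbox{and}\quad|J|\le C(1+s).
$$

Set $B:=B_1Y+\Lambda B_2Z$. Since $\kappa\ge cr^{b-1}$, we have
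$$
\kappa\partial_tB+\partial_\nu B\ge r^{-1}B_1(c\Lambda-C-C\Lambda\tau)\quad\mbox{on}\quad\partial\Omega.
$$
Fix first a large $\Lambda$ and then a large $K$. In the region $r\ge K\rho(t)$, where $\tau\le K^{-b}$, the above estimates and \eqref{4.4} give $B\asymp B_1(Y+\tau)$ and
$$
(\partial_t-\Delta)B\ge cr^{-2}(s^\varepsilon B_1Y+B_2).
$$
Combining this with \eqref{4.5}, we obtain in the same region
\begin{equation}\label{4.6}
(\partial_t-\Delta)B\ge cB^p\quad\mbox{in}\quad\Omega,\qquad\kappa\partial_tB+\partial_\nu B\ge0\quad\mbox{on}\quad\partial\Omega.
\end{equation}

For $K\rho\le r\le2K\rho$ we have $B\asymp t^{-a}$. Using a smooth cut-off function of $r/\rho(t)$, we glue $t^{-a}$ and $B$ into a positive function $\B$ on $\overline\Omega\times[1,\infty)$. It satisfies $\B=B$ for $r\ge2K\rho$, $\B\asymp t^{-a}$ for $r\le2K\rho$, and
\begin{equation}\label{4.7}
\B\le Ct^{-a}(1+r/\rho(t))^{2-N-\alpha}(1+s)^{-k}.
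\end{equation}
Consequently
$$
\int_\Omega\B^p\,\dee x\le C\left(t^{\frac Nb-ap}+t^{\frac{N-D_\alpha p}{2}}\right)\log(2t).
$$
Since $N/b-a=2/b-1$, both exponents are less than $-1$ by \eqref{4.3}. Hence
\begin{equation}\label{4.8}
\int_1^\infty\!\!\int_\Omega\B^p\,\dee x\,\dee t<\infty.
\end{equation}

\noindent\underline{Step 3.} Define
$$
v(t):=\G(t-1)\zeta+\int_1^t\G(t-t')(\chi\B(t')^p)\,\dee t',\qquad t\ge1.
$$
We claim that $v\le C\B$. By \eqref{4.8}, we have $\|v(t)\|_1\le C$. Fix $T\ge2$, and set
$$
\Theta:=1+\sup_{1\le t\le T}t^a\|v(t)\|_\infty<\infty.
$$
All constants below are independent of $T$. If $C_1$ is large, the function $(v-C_1\Theta\B)_+$ vanishes at $t=1$, and also for $r\le2K\rho(t)$ and $t\le T$. We use it as a test function; this is admissible because $\B$ and its derivatives decay rapidly as $r\to\infty$. By \eqref{4.6}, its $L^2(m)$-norm is nonincreasing. Thus
\begin{equation}\label{4.9}
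v\le C_1\Theta\B\quad\mbox{for}\quad1\le t\le T.
\end{equation}

Let $t\in[2,T]$ and $R:=K'\rho(t)$, where $K'\ge1$ will be chosen below. By \eqref{4.7} and \eqref{4.9},
$$
v(x,t')\le E:=C_2\Theta(K')^{2-N-\alpha}t^{-a}\quad\mbox{for}\quad|x|\ge R,\quad t/2\le t'\le t,
$$
with $C_2$ independent of $K'$. Since $N-2+\alpha>0$, we can fix $K'$ so that $E\le\Theta t^{-a}/2$.

Let $\G_R$ be the semigroup of the form $\E$ restricted to functions which vanish for $|x|\ge R$. We have $\B(t')^p\le Ct^{-ap}$ for $t'\in[t/2,t]$. The function $R^2-|x|^2$ has Laplacian $-2N$ and zero normal derivative on $\partial\Omega$. Comparison in $(\overline\Omega\cap B(0,R))\times(t/2,t)$ therefore gives
\begin{equation}\label{4.10}
v(t)\le E+Ct^{-ap}R^2+\G_R(t/2)v(t/2).
\end{equation}
The second term is at most $Ct^{-a}$ by \eqref{4.3}.

To estimate the third term, put $x=R\xi$. Then $\dee m\le CR^{D_b}(\dee\xi+\dee\sigma(\xi))$ on $B(0,R)$. The Sobolev and trace inequalities in $\Omega$ show that every $f\in\V$ vanishing for $|x|\ge R$ satisfies
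$$
\|f\|_{2N/(N-1)}^2\le S\,\E(f,f),\qquad S:=CR^{\,b-D_b/N}.
$$
By Varopoulos' theorem (see \cite[Theorem~2.4.2]{D}), such an inequality for a Dirichlet form implies that its semigroup has $L^1\to L^\infty$ norm at most $C(S/t)^N$ at time $t$. Hence
$$
\|\G_R(t/2)v(t/2)\|_\infty\le C(R^b/t)^NR^{-D_b}\le Ct^{-a}.
$$
It now follows from \eqref{4.10} that $t^a\|v(t)\|_\infty\le\Theta/2+C$ for $2\le t\le T$. Since $v$ is bounded for $1\le t\le2$, we conclude that $\Theta\le C$. By \eqref{4.9}, the claim follows.

Finally, for small $\epsilon>0$ we have $\epsilon v\le1$ and $(\epsilon v)^p\le\epsilon\B^p$. Thus $\epsilon v(\cdot+1)$ is a supersolution to \eqref{SH} with $\phi=\epsilon\zeta$. This proves Lemma~\ref{L4.2} and completes the proof of Theorem~\ref{T3}. $\Box$

\begin{thebibliography}{99}
\bibitem{BBR} C. Bandle, J. von Below, and W. Reichel, Parabolic problems with dynamical boundary conditions: eigenvalue expansions and blow up, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. {\bf 17} (2006), 35--67.

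\bibitem{BL} C. Bandle and H. A. Levine, On the existence and nonexistence of global solutions of reaction-diffusion equations in sectorial domains, Trans. Amer. Math. Soc. {\bf 316} (1989), 595--622.

\bibitem{BP} J. von Below and G. Pincet Mailly, Blow up for reaction diffusion equations under dynamical boundary conditions, Comm. Partial Differential Equations {\bf 28} (2003), 223--247.

\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. Sez. B (8) {\bf 1} (1998), 223--262.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations {\bf 1} (1996), 73--90.

\bibitem{D} E. B. Davies, {\it Heat kernels and spectral theory}, Cambridge University Press, Cambridge, 1989.

\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 13} (1966), 109--124.

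\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang, and Y. Sun, Flow decomposition and sharp integral Fujita criteria on weighted graphs, arXiv:2608.06715.

\bibitem{IKK1} K. Ishige, S. Katayama, and T. Kawakami, Fundamental solution to the heat equation with a dynamical boundary condition, arXiv:2410.08430.

\bibitem{IKK2} K. Ishige, S. Katayama, and T. Kawakami, Fundamental solution and diffusion limits for the heat equation in a half-space with a diffusive dynamical boundary condition, arXiv:2604.00497.

\bibitem{LM} H. A. Levine and P. Meier, The value of the critical exponent for reaction-diffusion equations in cones, Arch. Rational Mech. Anal. {\bf 109} (1990), 73--80.

\bibitem{LZ} H. A. Levine and Q. S. Zhang, The critical Fujita number for a semilinear heat equation in exterior domains with homogeneous Neumann boundary values, Proc. Roy. Soc. Edinburgh Sect. A {\bf 130} (2000), 591--602.

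\bibitem{MP} G. Meglioli and F. Punzo, Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces, arXiv:2610.01588.

\bibitem{Me} P. Meier, On the critical exponent for reaction-diffusion equations, Arch. Rational Mech. Anal. {\bf 109} (1990), 63--71.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. {\bf 17} (1964), 101--134.

\bibitem{QS} Y. Qin and Y. Sun, Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds, arXiv:2610.22803.

\bibitem{R} J.-F. Rault, The Fujita phenomenon in exterior domains under dynamical boundary conditions, Asymptot. Anal. {\bf 66} (2010), 1--8.

\bibitem{W} F. B. Weissler, Existence and nonexistence of global solutions for a semilinear heat equation, Israel J. Math. {\bf 38} (1981), 29--40.
\end{thebibliography}
\end{document}
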